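\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\IND}{\mathbf{1}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\UGW}{\mathrm{UGW}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dN}{\mathbb{N}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dH}{\mathbb{H}}
\newcommand{\veps}{\varepsilon}
\newcommand{\av}[1]{\langle #1 \rangle}

\title{A short proof of the existence of absolutely continuous spectrum\\ for Galton-Watson random trees}
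\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the quantitative criterion of Arras and Bordenave for absolutely continuous spectrum on Galton-Watson trees. In the coordinates of the hyperboloid model, the resolvent recursion is linear up to an error, which is bounded pointwise by the slack in a convexity inequality. Stationarity forces this slack to be small. The argument gives somewhat more than the original statement: it covers every exponent $p>1$, replaces a square root by a linear bound and removes an auxiliary moment assumption. We also recover the applications to Poisson trees, to their cores and to the Anderson model.
\end{abstract}

\section{Introduction}

This paper is about the spectrum of operators on random trees whose offspring distribution is concentrated around its mean. Our purpose is to give a simple proof of the main theorem of Arras and Bordenave \cite{AB}, which appears below, in a slightly stronger form, as Theorem \ref{thm:main}. The whole proof is in Subsections \ref{subsec:coord}--\ref{subsec:proof}. We first describe the spectral results that the theorem implies.

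\paragraph{Galton-Watson trees.} For a probability distribution $P$ on $\dN=\{0,1,\ldots\}$, we write $\GW(P)$ for the law of the rooted tree in which the vertices have independent numbers of children with law $P$. If $P_\star$ has finite positive mean, the unimodular law $\UGW(P_\star)$ is obtained by using $P_\star$ at the root $o$, and $P(k)\propto (k+1)P_\star(k+1)$ at all other vertices. For instance, $\UGW(\Poi(d))$ is the local limit of Erd\H{o}s-R\'enyi graphs with average degree $d$, and $\UGW(\Bin(n,d/n))$ is a percolation cluster of the $n$-regular tree.

\paragraph{Adjacency operator.} On such a tree $\cT$, the adjacency operator $(A\psi)(x)=\sum_{y\sim x}\psi(y)$ is defined on finitely supported vectors. It is almost surely essentially self-adjoint when $P$ has finite mean \cite{BLS}. We denote by $\mu_o$ its spectral measure at $\delta_o$, and by $\mu_o^{\ac}$ the absolutely continuous part of $\mu_o$.

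\paragraph{Quantum percolation.} The question is whether $\mu_o^{\ac}$ is non-zero. For trees close to a fixed regular tree, this was proved by Keller \cite{Keller} without leaves and by Bordenave \cite{B} with leaves. The next two theorems, due to \cite{AB}, concern large average degrees. Their thresholds do not depend on $n$.

\begin{theorem}\label{thm:POI}
Let $\cT$ have law $\UGW(P_\star)$, where $P_\star$ is $\Poi(d)$ or $\Bin(n,d/n)$ with $n\geq d$. Let $\veps>0$. If $d\geq d_0(\veps)$, then $\dE\mu_o^{\ac}(\dR)\geq 1-\veps$, and $\mu_o^{\ac}\neq0$ almost surely on the event that $\cT$ is infinite.
\end{theorem}

Conditioning the degrees to be at least $2$ gives the laws that describe the Karp and Sipser cores of these trees, see \cite{AB}.

\begin{theorem}\label{thm:core}
Theorem \ref{thm:POI} remains true if $P_\star$ is conditioned on $\{2,3,\ldots\}$. In this case, if $0<E<2$ and $d\geq d_1(E)$, then almost surely the restriction of $\mu_o$ to $(-E\sqrt d,E\sqrt d)$ has a density, which is positive almost everywhere.
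\end{theorem}

\paragraph{Anderson model.} Now let $\cT$ be the $d$-regular tree with $d\geq3$, and let $\mu_o$ be the spectral measure of $A+\sigma V$, where $\sigma\geq0$ and $V$ is an iid real potential.

\begin{theorem}\label{thm:Anderson}
Suppose that $\dE|V_o|^{2p}<\infty$ for some $p>1$. Given $\veps>0$ and $0<E<2$, there is $\sigma_0>0$, independent of $d$, such that the following holds for $\sigma\leq\sigma_0\sqrt d$. We have $\dE\mu_o^{\ac}(\dR)\geq1-\veps$, and almost surely the restriction of $\mu_o$ to $(-E\sqrt{d-1},E\sqrt{d-1})$ has a density, which is positive almost everywhere.
\end{theorem}

For fixed $d$, absolute continuity at weak disorder is Klein's theorem \cite{Klein}. The uniformity in $d$ was obtained in \cite{AB} for $p=2$. Other approaches to Klein's theorem or to parts of it are found in \cite{ASW,FHS,KLW} and, recently, in \cite{DS,JLW,JL}. We compare them with ours in the next section.

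\section{Main results}\label{sec:main}

\paragraph{Model definition.} Let $\cT$ have law $\UGW(P_\star)$ and let $d>0$ be a normalizing constant. We consider $H=A/\sqrt d-V$, where $V$ is a real potential. If $N_x$ is the number of children of $x$, the pairs $(N_x,V_x)$ are independent. They are distributed as $(N_\star,v_\star)$ at the root and as $(N,v)$ elsewhere. In our applications, either $V=0$ or the degrees are bounded, so $H$ is essentially self-adjoint.

\paragraph{Resolvent recursive equation.} Let $\dH$ be the open upper half-plane and $\overline\dH=\dH\cup\dR$. For $z\in\dH$, let $g_x(z)$ be the resolvent entry at $x$ of the restriction of $H$ to the subtree of descendants of $x$. The Schur complement formula \cite[Proposition 16.1]{AW} gives
\begin{equation}\label{eq:rec}
g_x=-\Big(z+\frac1d\sum_{y\text{ child of }x}g_y+V_x\Big)^{-1}.
\end{equation}
Hence the common law of the $g_x$, $x\neq o$, solves
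\begin{equation}\label{eq:RDE}
g\stackrel{d}{=}-\Big(z+\frac1d\sum_{j=1}^Ng_j+v\Big)^{-1},
\end{equation}
and at the root
\begin{equation}\label{eq:RDEo}
g_o\stackrel{d}{=}-\Big(z+\frac1d\sum_{j=1}^{N_\star}g_j+v_\star\Big)^{-1}.
\end{equation}
Here the $g_j$ are iid copies of $g$, independent of $(N,v)$ and of $(N_\star,v_\star)$. From now on we study these two equations for their own sake, and we allow $v$ and $v_\star$ to take values in $\overline\dH$.

Given $d_\star>0$, put $\rho=d_\star/d$. The reference points $\Gamma=\Gamma(z)$ and $\Gamma_\star=\Gamma_\star(z)$ are the elements of $\dH$ defined by
\[
\Gamma=-(z+\Gamma)^{-1},\qquad \Gamma_\star=-(z+\rho\Gamma)^{-1}.
\]
For $0<E<2$, we set $\dH_E=\{z\in\dH:|\Re z|<E,\ \Im z\leq1\}$.

\paragraph{Trees with no leaves.} For $\lambda\in(0,1)$, the control parameter of \cite{AB} is
\[
\alpha_p(\lambda)=\dE\Big[\IND_{\cE_\lambda^c}(1+|v|)^{2p}\Big(\frac Nd+\frac dN\Big)^p\Big],
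\qquad
\cE_\lambda=\Big\{|v|<\lambda,\ N\geq2,\ \Big|\frac Nd-1\Big|<\lambda\Big\}.
\]

\begin{theorem}\label{thm:main}
Let $0<E<2$ and $p>1$. There are $\delta\in(0,1/2]$ and $C>0$, depending only on $(E,p)$, with the following property. Let $d>0$, let $(N,v)$ be a random pair in $\dN\times\overline\dH$ with $N\geq1$ almost surely, and suppose that $\lambda+\alpha_p(\lambda)\leq\delta$. Then, for every $z\in\dH_E$, every $\dH$-valued solution $g$ of \eqref{eq:RDE} satisfies
\[
\dE|g-\Gamma|^p\leq C\big(\lambda+\alpha_p(\lambda)\big)\qquad\text{and}\qquad\dE(\Im g)^{-p}\leq C.
\]
\end{theorem}

This contains \cite[Theorem 4]{AB} (we use the numbering of the May 2021 arXiv version). That theorem has $C\sqrt{\lambda+\alpha_p(\lambda)}$ in the first bound. It also assumes that $p\geq2$, that $d=\dE N$, and that either $v$ is real or $\dE N^{2p}<\infty$.

To treat the root, let $\cF_\lambda=\{|v_\star|/\rho<\lambda,\ |N_\star/d_\star-1|<\lambda\}$ and
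\[
\beta_p(\lambda)=\dE\Big[\IND_{\cF_\lambda^c}\Big(1+\frac{|v_\star|}\rho\Big)^{2p}\Big(\frac{N_\star}{d_\star}+\frac{d_\star}{N_\star}\Big)^p\Big].
\]
The next statement contains \cite[Corollary 5]{AB}.

\begin{corollary}\label{cor:main}
In the setting of Theorem \ref{thm:main}, let $g_o$ satisfy \eqref{eq:RDEo} with $N_\star\geq1$ almost surely. Then, for some $C_\star$ depending only on $(E,p)$,
\[
\dE|g_o-\Gamma_\star|^p\leq C_\star\rho^{-p}\big(\lambda+\alpha_p(\lambda)+\beta_p(\lambda)\big),
\qquad
\dE(\Im g_o)^{-p}\leq C_\star\big(1+\beta_p(\lambda)\big)\Big(\rho+\frac1\rho\Big)^p.
\]
\end{corollary}

\paragraph{Trees with leaves.} As in \cite{B,AB}, finite subtrees can be absorbed into a complex potential. We need this only for Theorem \ref{thm:POI}. Below, $\ell$ is the Lebesgue measure, and limits are taken as $d\to\infty$, uniformly in $n\geq d$.

\begin{lemma}\label{lem:leaves}
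Let $\cT$ be as in Theorem \ref{thm:POI} and $H=A/\sqrt d$. Then $\dP(\cT\text{ is infinite})\to1$. Conditioned on this event, $g_o$ satisfies \eqref{eq:RDE}--\eqref{eq:RDEo} for some pairs $(N^s,v(z))$ and $(N^s_\star,v_\star(z))$ such that:
\begin{itemize}
\item[(i)] each of $N^s$, $N^s_\star$ is a Poisson or binomial variable of mean $(1+o(1))d$, conditioned to be positive;
\item[(ii)] there is a deterministic Borel set $B_d\subset\dR$ with $\ell(B_d^c)\to0$ such that $\dE|v(z)|^8+\dE|v_\star(z)|^8\to0$, uniformly over $z\in\dH$ with $\Re z\in B_d$.
\end{itemize}
\end{lemma}

\paragraph{Discussion.} The use of moments of $\gamma(h)=|h-\Gamma|^2/(\Im h\,\Im\Gamma)$ goes back to Froese, Hasler and Spitzer \cite{FHS}, and was developed by Keller, Lenz and Warzel \cite{KLW}. Arras and Bordenave obtained uniformity in the offspring law from the convexity of $\gamma$ and an averaging over pairs, and we keep both ideas. Most of their proof is then devoted to a contraction estimate over two generations, which requires a case analysis of the angles between the vectors $g_j-\Gamma$.

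The simplest related arguments that we know are those of Drogin and Smart \cite[Section 4]{DS} and their streamlined version by Jak\v{s}i\'c and Last \cite{JL}. They show in turn that $\gamma(g)$ is concentrated, that two independent copies of $g$ are close with high probability, and that the point of concentration is $\Gamma$. They treat a fixed regular tree, the exponent $p=2$ and small $\Im z$, and \cite{JL} gives no rate, so they do not give Theorem \ref{thm:main}. (On the other hand, \cite{DS} reaches the spectral edges and beyond, which we do not.) We share with them the principle that stationarity forces a convexity inequality to be almost an equality. This principle already appears in Aizenman, Sims and Warzel \cite{ASW}, and it is also used in \cite{JLW}.

The new ingredient is Proposition \ref{prop:lin}. We complete $t=1+\gamma/2$ by a complex coordinate $w$, and we use the convexity of all the functions $t+\Re(e^{-2i\theta}w)$ instead of that of $t$ alone. The slack in the inequality for $t$ then bounds the error in a \emph{linear} recursion for $w$, on the whole half-plane. One generation suffices, and no case analysis, compactness argument or truncation is needed.

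\paragraph{Organization of the rest of the paper.} Section \ref{sec:proof} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}. The last two sections serve only for the applications and follow the route of \cite{B,AB}. Lemma \ref{lem:leaves} is proved in Section \ref{sec:leaves}, and Theorems \ref{thm:POI}--\ref{thm:Anderson} in Section \ref{sec:spec}.

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}\label{sec:proof}

Throughout this section $z\in\dH_E$ is fixed, and $C$ denotes constants that depend only on $(E,p)$.

\subsection{Hyperboloid coordinates}\label{subsec:coord}

Write $\Gamma=re^{i\phi}$ with $0<\phi<\pi$. The equation $z=-\Gamma-1/\Gamma$ gives $\Im z=(1/r-r)\sin\phi$ and $|\Re z|=(r+1/r)|\cos\phi|$. Hence $r<1$, $|\cos\phi|\leq E/2$ and $1/r\leq|z|+1\leq4$. With $c=\frac14\sqrt{1-E^2/4}$, it follows that
\begin{equation}\label{eq:Gamma}
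|\Gamma|<1,\qquad\Im\Gamma\geq c,\qquad|1-\Gamma^2|\geq r\,\Im(\Gamma-1/\Gamma)\geq\sin\phi\geq c.
\end{equation}
For $h\in\dH$, let $\zeta=\zeta(h)=(h-\Re\Gamma)/\Im\Gamma$, so that $\zeta(\Gamma)=i$, and define
\[
t(h)=\frac{1+|\zeta|^2}{2\Im\zeta},\qquad
w(h)=\frac{1-|\zeta|^2+2i\Re\zeta}{2\Im\zeta}=\frac{(1+i\zeta)(1+i\bar\zeta)}{2\Im\zeta}.
\]
Then $t^2=1+|w|^2$: these are the classical coordinates of the hyperboloid model, centered at $\Gamma$. In particular $\max(1,|w|)\leq t\leq1+|w|$. We also have
\begin{equation}\label{eq:euclid}
|h-\Gamma|\leq2|w(h)|\min(1,\Im h),\qquad C^{-1}t(h)\leq\frac{1+|h|^2}{\Im h}\leq Ct(h).
\end{equation}
The first bound follows from $2|w|\,\Im\zeta=|\zeta-i||\zeta+i|$ and $|\zeta+i|\geq\max(1,\Im\zeta)$. The second follows from \eqref{eq:Gamma}.

For $\theta\in\dR$, consider the reciprocal Poisson kernel
\begin{equation}\label{eq:f}
f_\theta(h)=\frac{|\cos\theta+\zeta\sin\theta|^2}{\Im\zeta}=t(h)+\Re\big(e^{-2i\theta}w(h)\big).
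\end{equation}
The second expression comes from expanding the square. Note that $f_\theta(\Gamma)=1$ and $f_\theta\leq2t$. Finally, for $s>0$ and $v\in\overline\dH$, set
\[
\kappa(s,v)=\frac{12}{c^2}\,\frac{a(1+a)}s,\qquad\text{where }a=|s-1|+|v|.
\]
Since $1+a\leq2(1+s)(1+|v|)$, we have
\begin{equation}\label{eq:kappa}
1+\kappa\leq C(1+|v|)^2\Big(s+\frac1s\Big),\qquad\text{and}\qquad\kappa\leq C\lambda\ \text{ if }\ |s-1|,|v|\leq\lambda\leq\tfrac12.
\end{equation}

\begin{lemma}[Properties of $f_\theta$]\label{lem:f}
Let $\theta\in\dR$, $h\in\dH$, $s>0$ and $v\in\overline\dH$.
\begin{itemize}
\item[(i)] The function $f_\theta$ is convex on $\dH$.
\item[(ii)] $f_\theta\big(-(z+h)^{-1}\big)=f_{\theta-\phi}\big((1-r^2)\Gamma+r^2h\big)$.
\item[(iii)] $f_\theta(sh+v)\leq f_\theta(h)+\kappa(s,v)\,t(h)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $(x,y)\mapsto|x|^2/y$ is convex on $\dC\times(0,\infty)$ by the Cauchy-Schwarz inequality, and $\zeta$ is affine in $h$.

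(ii) Let $h'=(1-r^2)\Gamma+r^2h$ and $\xi=\zeta(h')$. Since $r^2z=-r^2\Gamma-\bar\Gamma$, we have $r^2(z+h)=h'-2\Re\Gamma=-r(\cos\phi-\xi\sin\phi)$. Therefore
\[
\hat\zeta:=\zeta\big(-(z+h)^{-1}\big)=\frac{\sin\phi+\xi\cos\phi}{\cos\phi-\xi\sin\phi}.
\]
The claim follows from \eqref{eq:f}, because
\[
\cos\theta+\hat\zeta\sin\theta=\frac{\cos(\theta-\phi)+\xi\sin(\theta-\phi)}{\cos\phi-\xi\sin\phi},\qquad
\Im\hat\zeta=\frac{\Im\xi}{|\cos\phi-\xi\sin\phi|^2}.
\]

(iii) The point $\zeta'=\zeta(sh+v)=s\zeta+((s-1)\Re\Gamma+v)/\Im\Gamma$ satisfies $\Im\zeta'\geq s\Im\zeta$ and $|\zeta'-\zeta|\leq b\sqrt{1+|\zeta|^2}$, with $b=2a/c$. As $|\cos\theta+\zeta\sin\theta|\leq\sqrt{1+|\zeta|^2}$, expanding the square gives
\[
f_\theta(sh+v)\leq\frac{f_\theta(h)+2(2b+b^2)t(h)}s\leq f_\theta(h)+\frac{2(3b+b^2)}s\,t(h).
\]
In the last step we used $f_\theta\leq2t$ and $|s-1|\leq b$. Finally, $2(3b+b^2)/s\leq\kappa(s,v)$.
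\end{proof}

\subsection{Linearization of the recursion}

Given $h_1,\ldots,h_n\in\dH$ and a function $F$ on $\dH$, we write $\av F=\frac1n\sum_jF(h_j)$.

\begin{proposition}[Linearization]\label{prop:lin}
Let $n\geq1$, $s>0$, $v\in\overline\dH$, $\kappa=\kappa(s,v)$ and $h=-\big(z+\frac sn\sum_{j=1}^nh_j+v\big)^{-1}$. Then
\[
\big|w(h)-\Gamma^2\av w\big|\leq(1+\kappa)\av t-t(h).
\]
\end{proposition}

\begin{proof}
We apply parts (ii), (i) and (iii) of Lemma \ref{lem:f} in this order, and then \eqref{eq:f} with $r^2e^{2i\phi}=\Gamma^2$:
\begin{align*}
f_\theta(h)&=f_{\theta-\phi}\Big((1-r^2)\Gamma+\frac{r^2}n\sum_{j=1}^n(sh_j+v)\Big)\\
&\leq1-r^2+r^2\big(\av{f_{\theta-\phi}}+\kappa\av t\big)
=1-r^2+r^2(1+\kappa)\av t+\Re\big(e^{-2i\theta}\Gamma^2\av w\big).
\end{align*}
Since $(1+\kappa)\av t\geq1$, this gives $t(h)+\Re\big(e^{-2i\theta}(w(h)-\Gamma^2\av w)\big)\leq(1+\kappa)\av t$. Now maximize over $\theta$.
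\end{proof}

The linear recursion is stable for a familiar reason (see \cite{Rosler}): averaging independent copies contracts centered variables. This is where branching is used.

\begin{lemma}[Linear stability]\label{lem:stab}
Let $p>1$ and let $X,X_1,X_2,\ldots$ be complex variables in $L^p$ with the same law. Suppose that $N,X_1,X_2,\ldots$ are independent, that $N\geq1$ is an integer variable and that $\dP(N\geq2)\geq1/2$. Then, for $\omega\in\dC$ with $|\omega|\leq1$,
\[
|1-\omega|\,\|X\|_p\leq C_p\|Y\|_p,\qquad\text{where }Y=X-\frac\omega N\sum_{j=1}^NX_j
\]
and $C_p$ depends only on $p$.
\end{lemma}

\begin{proof}
Let $U_j=X_j-\dE X$. Jensen's inequality gives $\|U_1-U_2\|_p\geq\|U_1\|_p=\|U_2\|_p$. By the uniform convexity of $L^p$ \cite{Clarkson}, this implies $\|\frac12(U_1+U_2)\|_p\leq q\|U_1\|_p$ for some $q=q(p)<1$. For $p\geq2$, which is the range of \cite{AB}, one gets $q^p=1-2^{-p}$ simply by integrating
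\[
\Big|\frac{x+y}2\Big|^p+\Big|\frac{x-y}2\Big|^p\leq\Big(\frac{|x|^2+|y|^2}2\Big)^{p/2}\leq\frac{|x|^p+|y|^p}2.
\]
For $n\geq2$, the mean of $U_1,\ldots,U_n$ is the average of the $\frac12(U_j+U_k)$ over $j\neq k$, so its norm is at most $q\|U_1\|_p$. Conditioning on $N$, we get $\|\frac1N\sum_{j\leq N}U_j\|_p\leq q_1\|U_1\|_p$ with $q_1^p=(1+q^p)/2<1$. Now
\[
(1-\omega)\dE X=\dE Y\qquad\text{and}\qquad X-\dE X=\frac\omega N\sum_{j=1}^NU_j+Y-\dE Y.
\]
Hence $|1-\omega||\dE X|\leq\|Y\|_p$ and $(1-q_1)\|X-\dE X\|_p\leq2\|Y\|_p$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}

The statement concerns only the law of $g$, so we may assume that $g$ equals the right-hand side of \eqref{eq:RDE}. Put $\veps=\lambda+\alpha_p(\lambda)\leq1/2$ and $\kappa=\kappa(N/d,v)$. Brackets denote averages over $g_1,\ldots,g_N$.

\medskip
\noindent{\em Step 1: $t(g)\in L^p$. } Let $\eta=\Im z$, $S=\frac1d\sum_{j\leq N}g_j$ and $u=z+S+v=-1/g$. We have $\Im g/|g|^2=\Im u\geq\eta$. The $g_j$ have the same law as $g$, so $|g_j|^2\leq\Im g_j/\eta$ almost surely. By the Cauchy-Schwarz inequality, $|S|^2\leq(N/d)\,\Im S/\eta$. Since $\Im u\geq\max(\eta,\Im S)$,
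\[
\frac{1+|g|^2}{\Im g}=\frac{1+|u|^2}{\Im u}\leq\frac{1+2|z+v|^2+2N/d}\eta.
\]
The right-hand side is in $L^p$ because $\alpha_p(\lambda)<\infty$. By \eqref{eq:euclid}, so are $t(g)$ and $w(g)$.

\medskip
\noindent{\em Step 2: the slack is small. } Let $\Delta=(1+\kappa)\av t-t(g)$. By Proposition \ref{prop:lin},
\begin{equation}\label{eq:slack}
\big|w(g)-\Gamma^2\av w\big|\leq\Delta.
\end{equation}
In particular $\Delta\geq0$, so
\[
\Delta^p+t(g)^p\leq\big(\Delta+t(g)\big)^p=(1+\kappa)^p\av t^p\leq(1+\kappa)^p\av{t^p}.
\]
Given $(N,v)$, the mean of $\av{t^p}$ is $\dE t(g)^p$, which is finite. Taking expectations, we find
\begin{equation}\label{eq:Delta}
\dE\Delta^p\leq\big(\dE(1+\kappa)^p-1\big)\,\dE t(g)^p\leq C\veps\,\dE t(g)^p.
\end{equation}
For the last inequality, use the second bound of \eqref{eq:kappa} on $\cE_\lambda$ and the first one on $\cE_\lambda^c$.

\medskip
\noindent{\em Step 3: conclusion. } Since $\dP(N=1)\leq\alpha_p(\lambda)\leq1/2$, Lemma \ref{lem:stab} applies to $X=w(g)$, $X_j=w(g_j)$ and $\omega=\Gamma^2$. With \eqref{eq:Gamma}, \eqref{eq:slack}, \eqref{eq:Delta} and $t\leq1+|w|$, it gives
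\[
\|w(g)\|_p\leq C\|\Delta\|_p\leq C_0\,\veps^{1/p}\big(1+\|w(g)\|_p\big)
\]
for some $C_0=C_0(E,p)$. Take $\delta=\min\{1/2,(2C_0)^{-p}\}$. As $\|w(g)\|_p$ is finite, $\veps\leq\delta$ implies
\begin{equation}\label{eq:final}
\|w(g)\|_p\leq2C_0\,\veps^{1/p}\leq1\qquad\text{and}\qquad\|t(g)\|_p\leq2.
\end{equation}
By \eqref{eq:euclid}, $|g-\Gamma|\leq2|w(g)|$ and $1/\Im g\leq Ct(g)$. The theorem follows. \qed

\subsection{Proof of Corollary \ref{cor:main}}

We may write $g_o=-(z+\rho u)^{-1}$ with $u=\frac1{d_\star}\sum_{j\leq N_\star}g_j+v_\star/\rho$. Let $\kappa_\star=\kappa(N_\star/d_\star,v_\star/\rho)$, and let brackets denote averages over $g_1,\ldots,g_{N_\star}$. Parts (i) and (iii) of Lemma \ref{lem:f} give $f_\theta(u)\leq\av{f_\theta}+\kappa_\star\av t$. Maximizing over $\theta$ and using $1\leq t\leq1+|w|$, we get
\[
|w(u)|\leq2\av{|w|}+\kappa_\star\av t.
\]
By \eqref{eq:kappa}, $\dE\kappa_\star^p\leq C(\lambda+\beta_p(\lambda))$. Independence and \eqref{eq:final} then yield
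\[
\dE|w(u)|^p\leq C\big(\lambda+\alpha_p(\lambda)+\beta_p(\lambda)\big).
\]
Both claims follow, since by \eqref{eq:euclid}
\[
|g_o-\Gamma_\star|\leq\frac{|u-\Gamma|}{\rho\,\Im u\,\Im\Gamma}\leq\frac{2|w(u)|}{c\rho},
\qquad
\frac1{\Im g_o}\leq\frac{|z+\rho u|^2}{\rho\,\Im u}\leq C\Big(\rho+\frac1\rho\Big)\big(1+|w(u)|\big).\tag*{\qed}
\]

\section{Random trees with leaves}\label{sec:leaves}

\begin{proof}[Proof of Lemma \ref{lem:leaves}]
Here $P$ is $\Poi(d)$ or $\Bin(n-1,d/n)$. In both cases $\dE2^{-N}\leq e^{-(d-1)/2}$, so $P(j)\leq2^je^{-(d-1)/2}$. Let $T$ be a plane rooted tree with $|T|=k$ vertices. Its probability $\pi_T$ under $\GW(P)$ is a product of $k$ terms $P(j)$ whose arguments sum to $k-1$. Thus $\pi_T\leq(2e^{-(d-1)/2})^k$. There are at most $4^k$ such trees, and therefore
\[
\Sigma:=\sum_{T\text{ finite}}|T|\,\pi_T^{1/16}\longrightarrow0.
\]
In particular, the extinction probability $\pi_e=\sum_T\pi_T$ of $\GW(P)$ tends to $0$.

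Let $B_d$ be the set of real numbers that lie, for every finite $T$, at distance at least $\pi_T^{1/16}$ from the spectrum of $A_T/\sqrt d$, where $A_T$ is the adjacency matrix of $T$. Then $\ell(B_d^c)\leq2\Sigma$. If $\Re z\in B_d$ and $y\neq o$ has subtree $\cT_y$, then
\begin{equation}\label{eq:finite}
\dE\big[|g_y(z)|^8\,\IND_{\{\cT_y\text{ finite}\}}\big]\leq\sum_T\pi_T^{1/2}\leq\Sigma.
\end{equation}

For a vertex $x$, let $N^s_x$ be the number of its children whose subtree is infinite, and let $v_x\in\overline\dH$ be the sum of $g_y/d$ over its other children $y$. By thinning, $N^s_x$ is Poisson or binomial with mean $(1-\pi_e)\dE N_x=(1+o(1))d$. The subtree $\cT_x$ is infinite exactly when $N^s_x\geq1$, an event whose probability tends to $1$. Given $(N^s_x,v_x)$, the infinite subtrees of the children are independent, with law $\GW(P)$ conditioned to be infinite. Hence, after conditioning on $N_x^s\geq1$, the recursion \eqref{eq:rec} becomes \eqref{eq:RDE} for $x\neq o$ and \eqref{eq:RDEo} for $x=o$, with the pair $(N^s_x,v_x)$. Finally, convexity and \eqref{eq:finite} give $\dE|v_x|^8\leq\dE(N_x/d)^8\,\Sigma\to0$, and the conditioning costs only a factor $1+o(1)$.
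\end{proof}

\section{From resolvent to spectral measures}\label{sec:spec}

\subsection{Absolutely continuous part of a random measure}

We use only $\rho=1$ and $\rho=d/(d-1)$ with $d\geq3$ an integer. For these values, $\Gamma_\star$ is the Cauchy-Stieltjes transform of the semicircle or Kesten-McKay probability density
\[
m_\star(x)=\frac{2\rho}\pi\,\frac{\sqrt{4-x^2}}{\rho^2(4-x^2)+(2-\rho)^2x^2}\leq2,\qquad|x|\leq2.
\]
The following lemma is standard, see \cite{Klein,Simon}.

\begin{lemma}\label{lem:spec}
Let $\mu$ be a random probability measure with Cauchy-Stieltjes transform $G$, and let $m$ be the density of its absolutely continuous part. Let $p>1$ and let $B\subset(-E,E)$ be a Borel set. Suppose that $\|G(z)-\Gamma_\star(z)\|_p\leq\tau$ and $\|1/\Im G(z)\|_p\leq K$ for all $z\in\dH_E$ with $\Re z\in B$. Then, almost surely, $m>0$ almost everywhere on $B$, and
\[
\dE\mu^{\ac}(\dR)\geq1-2\ell\big([-2,2]\setminus B\big)-2\tau.
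\]
If $B=(-E,E)$, then $\mu$ is almost surely absolutely continuous on $B$.
\end{lemma}

\begin{proof}
As $\eta\downarrow0$, the functions $m_\eta=\Im G(\cdot+i\eta)/\pi$ converge to $m$ almost everywhere. Fatou's lemma gives $\dE\int_Bm^{-p}<\infty$ and $\dE\int_B|m-m_\star|\leq4\tau/\pi$, which proves the first two claims. As $\Gamma_\star$ is bounded on $\dH_E$, Fatou's lemma also shows that, almost surely, $m_\eta$ is bounded in $L^p(B)$ along some sequence $\eta\to0$. Since $m_\eta(x)\,\mathrm dx$ converges weakly to $\mu$, the measure $\mu$ has an $L^p$ density on $B$ when $B=(-E,E)$.
\end{proof}

In each proof below we check that, for fixed $\lambda$, the parameters $\alpha_p(\lambda)$ and $\beta_p(\lambda)$ tend to $0$ in the relevant limit. For any $E<2$, Corollary \ref{cor:main} with $\lambda$ small then gives the hypotheses of Lemma \ref{lem:spec} for $G=g_o$, with $\tau$ as small as we wish. The bound $1-\veps$ on the mass follows by taking $E$ close to $2$.

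\subsection{Proof of Theorem \ref{thm:Anderson}}

Consider $(A+\sigma V)/\sqrt{d-1}$, so that the normalizing constant is $d-1$. We have $N=d-1\geq2$ and $N_\star=d_\star=d$, while $v$ and $v_\star$ are distributed as $-\sigma V_o/\sqrt{d-1}$. If $\sigma\leq\sigma_0\sqrt d$, then
\[
\max\{\alpha_p(\lambda),\beta_p(\lambda)\}\leq2^p\,\dE\big[\IND_{\{2\sigma_0|V_o|\geq\lambda\}}(1+2\sigma_0|V_o|)^{2p}\big].
\]
The right-hand side does not depend on $d$ and tends to $0$ with $\sigma_0$. We conclude by Lemma \ref{lem:spec} with $B=(-E,E)$. \qed

\subsection{Proof of Theorems \ref{thm:POI} and \ref{thm:core}}

Take $H=A/\sqrt d$, $d_\star=d$ and $p=2$. Let $M$ be a Poisson or binomial variable of mean $(1+o(1))d$, conditioned to be at least $1$ or at least $2$. By Chernoff's bounds, $M/d\to1$ in probability, $\dE(M/d)^4=O(1)$ and $\dE(d/M)^4\leq2^4+d^4\,\dP(M\leq d/2)=O(1)$. Suppose that $N$ is of this type and that $\dE|v|^8\to0$. The Cauchy-Schwarz inequality gives
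\[
\alpha_2(\lambda)^2\leq2^7\big(\dP(\cE_\lambda^c)+\dE|v|^8\big)\,\dE\Big(\frac Nd+\frac dN\Big)^4\longrightarrow0.
\]
The same argument applies to $(N_\star,v_\star)$ and $\beta_2(\lambda)$.

In Theorem \ref{thm:core}, $v=v_\star=0$. The variable $N_\star$ is of the above type, and so is $N$, which is $\Poi(d)$ or $\Bin(n-1,d/n)$ conditioned to be positive. We conclude by Lemma \ref{lem:spec} with $B=(-E,E)$.

For Theorem \ref{thm:POI}, we condition on $\cT$ being infinite. Lemma \ref{lem:leaves} provides pairs of the required type, uniformly over $\Re z\in B_d$. We apply Lemma \ref{lem:spec} with $B=B_d\cap(-E,E)$, and conclude because $\ell(B)\to2E$ and $\dP(\cT\text{ is infinite})\to1$. \qed

\end{document}
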